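# Brunn-Minkowski Curvature and the Growth of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which graphs of bounded degree can be nonnegatively curved in the sense of optimal transportation.

- Nonnegative Brunn-Minkowski curvature, as defined by Ollivier and Villani, forces subexponential growth, even if a nearly linear error term is allowed. Hence no family of bounded-degree expanders has it. This answers the expander problem of Milman and Naor for this curvature.
- Up to sublinear errors, strong displacement convexity, weak displacement convexity, and the Brunn-Minkowski inequality for $t$-midpoints are equivalent. They hold exactly for the graphs of subexponential growth. In particular, the rough curvature of Bonciocat and Sturm also excludes expanders.
- Expanders can become curved at a slowly growing scale. For near-Ramanujan graphs with $n$ vertices and fixed degree at least $14$, the least possible scale has order exactly $\log\log n$.

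## 1 Motivation

In a space of nonnegative Ricci curvature, two sets have many midpoints. Ollivier and Villani [OV] proved a statement of this kind for the hypercube, and Yancey [Y] asked which other graphs behave similarly.

Yancey proposed the graphs on which Lipschitz functions have small variance, and expanders in particular, as the natural candidates. He showed that large sets in a good expander have many midpoints. He also suggested that a small error term might absorb the obstructions found near a single vertex.

We show that in bounded degree there is an obstruction that no small error term absorbs, namely exponential growth. We also show that it is the only obstruction at large scales.

### 1.1 Background: midpoints

Throughout, $G$ has maximum degree at most $D$. It may be infinite or disconnected, so that a family of graphs can be treated as its disjoint union. Sets and measures that are compared always lie in one component.

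We write $B_r(x)$ and $S_r(x)$ for balls and spheres, and $v(r)=\max_x|B_r(x)|\le(D+1)^r$. Since $v$ is submultiplicative, the limit
$$\gamma=\lim_{r\to\infty}\frac{\ln v(r)}{r}$$
exists. The graph has *subexponential growth* if $\gamma=0$.

Let $\widehat m(A,T)$ be the set of vertices $z$ that lie on a geodesic from some $a\in A$ to some $b\in T$ with $|d(a,z)-d(a,b)/2|\le 1/2$. The graph has *nonnegative Brunn-Minkowski curvature* [OV, Y] if $|\widehat m(A,T)|\ge\sqrt{|A||T|}$ for all finite $A,T$. We need much less. For a nondecreasing function $\delta\ge0$, consider the condition
$$|\widehat m(\{x\},T)|\ge e^{-\delta(R)}\sqrt{|T|}\qquad\text{whenever }T\subseteq S_R(x).\tag{1}$$

**Theorem 2.3.** *If $G$ satisfies (1) and $\sum_k2^{-k}\delta(2^k)<\infty$, then $G$ has subexponential growth.*

For example, $\delta(R)=R/\ln^2(R+10)$ is allowed. It follows that a finitely generated group is amenable if one of its Cayley graphs has nonnegative Brunn-Minkowski curvature.

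### 1.2 Background: displacement convexity

Let $H$ denote Shannon entropy. Let $W_2(\mu_0,\mu_1)$ be the minimum of $(\mathbb E\,d(X,Y)^2)^{1/2}$ over couplings of $\mu_0$ and $\mu_1$.

**Definition 1.1.** Let $\mu_0,\mu_1$ be finitely supported probability measures, let $W=W_2(\mu_0,\mu_1)$, and let $t\in[0,1]$. The triple $(\mu_0,\mu_1,t)$ is *$h$-convex* if some probability measure $\nu$ satisfies
$$W_2(\mu_0,\nu)\le tW+h,\qquad W_2(\nu,\mu_1)\le(1-t)W+h,$$
$$H(\nu)\ge(1-t)H(\mu_0)+tH(\mu_1)-h.$$
The graph is *curved at scale $h$* if every triple is $h$-convex.

Nonnegative $h$-rough curvature for the counting measure, in the sense of Bonciocat and Sturm [BS], asks for the same thing with no error in the entropy. It therefore implies that $G$ is curved at scale $h$.

The corresponding notion for sets (compare [B]) uses $m_t^h(A,T)$. This is the set of $z$ such that, for some $a\in A$ and $b\in T$,
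$$d(a,z)\le t\,d(a,b)+h\quad\text{and}\quad d(z,b)\le(1-t)d(a,b)+h.$$

Without error terms, the versions of displacement convexity are far apart. Yancey [Y] showed that the strongest version can hold only for paths, cycles, complete graphs, and complete graphs with one edge removed. With sublinear errors, the versions coincide. Call a function $\epsilon\ge0$ *sublinear* if it is nondecreasing and $\epsilon(u)/u\to0$ as $u\to\infty$. Put $\tau=\min\{t,1-t\}$.

**Theorem 2.6.** *The following are equivalent. Each of (b), (c), (d) is required to hold for some sublinear $\epsilon$ and all $t\in[0,1]$.*

*(a) $G$ has subexponential growth.*

*(b) For every random geodesic taking finitely many values, with endpoints $X,Y$, its vertex $Z$ at distance $\lfloor t\,d(X,Y)\rfloor$ from $X$ satisfies*
$$H(Z)\ge(1-t)H(X)+tH(Y)-\epsilon(\tau\,\mathbb E\,d(X,Y)).$$

*(c) Every triple $(\mu_0,\mu_1,t)$ is $\epsilon(\tau W_2(\mu_0,\mu_1))$-convex.*

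*(d) All finite nonempty $A,T$ satisfy $|m_t^h(A,T)|\ge e^{-h}|A|^{1-t}|T|^t$, where $h=\epsilon(\tau\max_{a\in A,b\in T}d(a,b))$.*

### 1.3 Background: expanders

Milman and Naor asked whether bounded-degree expanders can have nonnegative curvature (see [O]). Salez [Sal] answered in the negative for the Ollivier and Bakry-Émery curvatures. Those two conditions are now known to imply polynomial growth: see Brena, Hutchcroft, and Münch [BHM] and Bai, Cheng, and Hua [BCH] for the first, and Guo, Huang, and Huang [GHH] for the second.

These results start from an exact local inequality for the random walk. Condition (1) and Definition 1.1 supply no such inequality, since their error terms can hide any bounded local structure.

For a finite connected graph, let $c^2(G)$ be the largest variance of a $1$-Lipschitz function under the uniform measure [ABS].

**Corollary 2.8.** *Let $G_1,G_2,\ldots$ be finite connected graphs of degree at most $D$ whose orders tend to infinity. Suppose that they all satisfy (1) for one $\delta$ as in Theorem 2.3, or that they are all curved at one scale $h$. Then $c^2(G_i)\to\infty$, and their spectral gaps tend to $0$.*

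So in bounded degree, curvature is incompatible with bounded variance. It remains to ask how quickly the scale must grow. An expander with $n$ vertices is trivially curved at scale $O(\log n)$, and the true threshold is exponentially smaller. Let $\lambda(G)$ be the second largest absolute value of an adjacency eigenvalue, counted with multiplicity.

**Theorem 3.5.** *Fix $D\ge14$ and $\eta\in(0,1)$ with $2\sqrt{D-1}+\eta\le D^{3/4}$. There are constants $c,C>0$ with the following properties.*

*(i) For large $n$, no $D$-regular graph with $n$ vertices and $\lambda(G)\le D^{3/4}$ is curved at scale $c\ln\ln n$.*

*(ii) For infinitely many $n$, some $D$-regular graph with $n$ vertices and $\lambda(G)\le2\sqrt{D-1}+\eta$ is curved at scale $C\ln\ln n$.*

### 1.4 Common theme

In a tree, all routes from $x$ to a distant branch begin with the same path. Section 2 finds a similar bottleneck in every bounded-degree graph of exponential growth.

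In the hypercube there is no such bottleneck, because the steps of a route can be reordered. Section 3 shows that certain expanders allow routes to be reordered at a cost of $O(\log\log n)$.

## 2 Growth Obstructs Curvature

### 2.1 Bottlenecks

For $\alpha>0$ and an integer $\ell\ge1$, call $(\alpha,\ell)$ *admissible* if some integer $r$ satisfies
$$v(r)\ge2(r+1)\,3^{v(\ell)}e^{\alpha r}.\tag{2}$$
If $0<\alpha<\gamma$, then $(\alpha,\ell)$ is admissible for every $\ell$.

The next proof sorts distant vertices by their distances to the points of a fixed ball. This device is familiar from horofunctions and from Cannon's cone types [C].

**Lemma 2.1.** *If $(\alpha,\ell)$ is admissible, then there are a vertex $x$, a radius $R>\ell$, and a set $T\subseteq S_R(x)$ with $|T|\ge e^{\alpha R}$ such that*
$$\sum_{z\in S_j(x)}e^{\alpha(R-d(z,T))}\le2(\ell+1)^2|S_j(x)|\qquad(0\le j\le\ell).\tag{3}$$

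*Proof.* Take $r$ from (2). Let $M$ be the maximum of $|S_\rho(y)|e^{-\alpha\rho}$ over all vertices $y$ and integers $0\le\rho\le r$. Only finitely many values occur, so $M$ is attained, say at $y=x$ and $\rho=R$. By (2) we have $M\ge2\cdot3^{v(\ell)}$. In particular $|S_R(x)|>v(\ell)$, so $R>\ell$.

Let $z\in S_j(x)$ with $j\le\ell$. Every $b\in S_R(x)$ has $d(z,b)\ge R-j$. The maximality of $M$ gives $e^{\alpha i}|S_{R-i}(z)|\le|S_R(x)|$ for $1\le i\le j$. Hence
$$\sum_{b\in S_R(x)}e^{\alpha(R-d(z,b))}\le|S_R(x)|+\sum_{i=1}^je^{\alpha i}|S_{R-i}(z)|\le(\ell+1)|S_R(x)|.$$
Therefore the function
$$\Phi(b)=\sum_{j=0}^{\ell}\frac1{|S_j(x)|}\sum_{z\in S_j(x)}e^{\alpha(R-d(z,b))}$$
has average at most $(\ell+1)^2$ on $S_R(x)$. At least half of the vertices of this sphere satisfy $\Phi(b)\le2(\ell+1)^2$.

Sort these vertices by the restriction of $d(\cdot,b)$ to $B_\ell(x)$. The restriction equals $R$ at $x$, and it changes by $-1$, $0$, or $1$ along each edge of a spanning tree of the ball. So there are at most $3^{v(\ell)}$ classes, and the largest class $T$ satisfies
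$$|T|\ge\frac{Me^{\alpha R}}{2\cdot3^{v(\ell)}}\ge e^{\alpha R}.$$
For any $b\in T$ we have $d(\cdot,T)=d(\cdot,b)$ on $B_\ell(x)$. Thus (3) follows from the bound on $\Phi(b)$. $\square$

When $\alpha$ is close to $\gamma$, inequality (3) says that the geodesics from $x$ to $T$ meet $S_j(x)$ in very few vertices. We now show that curvature would require about $e^{\alpha j}$ of them.

### 2.2 Iterated midpoints

Yancey [Y] showed that iterated midpoints of two sets need not be weighted midpoints of those sets. This difficulty does not arise when we iterate toward a single vertex.

**Lemma 2.2.** *Suppose that $G$ satisfies (1) and that $(\alpha,2s)$ is admissible, where $s\ge1$ is an integer. Put $E(s)=\sum_{l\ge1}2^{1-l}\delta(2^{l+2}s)$. Then some integer $j\in[s,2s]$ satisfies*
$$(2j-1)\alpha\le\ln v(j)+E(s)+\ln\big(8(2s+1)^2\big).\tag{4}$$

*Proof.* Take $x,R,T$ from Lemma 2.1, and set $T_0=T$ and $R_0=R$. Suppose that $T_i\subseteq S_{R_i}(x)$ with $R_i>2s$. The set $\widehat m(\{x\},T_i)$ lies in the spheres about $x$ of radii $\lfloor R_i/2\rfloor$ and $\lceil R_i/2\rceil$. Let $T_{i+1}$ be the larger of its intersections with these spheres, and let $R_{i+1}$ be the corresponding radius. By (1),
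$$\ln|T_{i+1}|\ge\tfrac12\ln|T_i|-\delta(R_i)-\ln2.$$

The process stops at a radius $j=R_k\in[s,2s]$. Since $R_i-1\ge2(R_{i+1}-1)$, we have $R\ge2^k(j-1)$. Since $R_i+1\le2(R_{i+1}+1)$, we have $R_{k-l}\le2^{l+2}s$. Consequently
$$\ln|T_k|\ge2^{-k}\alpha R-\sum_{l=1}^k2^{1-l}\big(\delta(R_{k-l})+\ln2\big)\ge\alpha(j-1)-E(s)-\ln4.$$

By induction, every vertex of $T_i$ lies on a geodesic from $x$ to a vertex of $T$. So $d(z,T)=R-j$ for $z\in T_k$, and (3) gives $|T_k|e^{\alpha j}\le2(2s+1)^2v(j)$. The two bounds on $|T_k|$ imply (4). $\square$

**Theorem 2.3.** *If $G$ satisfies (1) and $\sum_k2^{-k}\delta(2^k)<\infty$, then $G$ has subexponential growth.*

*Proof.* Suppose that $\gamma>0$. Apply Lemma 2.2 with $\alpha=3\gamma/4$ and $s=2^m$, and let $m\to\infty$. We have
$$E(s)/s=8\sum_{k\ge m+3}2^{-k}\delta(2^k)\to0.$$
Dividing (4) by $j$ gives $2\alpha\le\gamma$ in the limit, which is a contradiction. $\square$

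**Remark 2.4.** The bound on the degree is needed. In a connected Cayley graph of $\mathbb F_2^k$, choose a midpoint $u(w)$ of $0$ and $w$ for each $w$. As in [OV], the map
$$(a,b)\mapsto(a+u(a+b),\,b+u(a+b))$$
injects $A\times T$ into $\widehat m(A,T)^2$. These graphs include expanders of logarithmic degree [AR].

The conclusion also cannot be improved to polynomial growth in this generality. Every graph satisfies (1) with $\delta=\ln v$, because the balls of radius $R$ about the midpoints cover $T$. Grigorchuk's group [G] has superpolynomial growth, and it has $\ln v(R)=O(R^a)$ for some $a<1$.

### 2.3 Approximate midpoints

**Lemma 2.5.** *Suppose that $|S_j(y)|\le Ke^{\beta j}$ for all $y$ and $j$, where $\beta\ge0$. Let $(\alpha,2s)$ be admissible, take $x,R,T$ from Lemma 2.1, and let $t=s/R$ and $0\le h\le s$. Let $\mu_0$ be the point mass at $x$, and let $\mu_1$ be uniform on $T$. If $(\mu_0,\mu_1,t)$ is $h$-convex, or if $|m_t^h(\{x\},T)|\ge e^{-h}|T|^t$, then*
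$$(2\alpha-\beta)s\le(1+\beta+11\alpha)h+\ln(4K)+4\ln(2s+1).\tag{5}$$

*Proof.* In the first case, let $Z$ have the law $\nu$ from Definition 1.1. In the second case, let $Z$ be uniform on $m_t^h(\{x\},T)$. Write $L(z)=d(x,z)$ and $F(z)=R-d(z,T)$, so that $F\le L$. In both cases,
$$\mathbb E L^2\le(s+h)^2,\qquad\mathbb E F\ge s-h,\qquad H(Z)\ge\alpha s-h,\tag{6}$$
where $L$ and $F$ are evaluated at $Z$.

We first control the contribution from outside $B_{2s}(x)$. Since $\mathbb EL\ge s-h$, we have
$$\mathbb E(L-s)^2\le4sh+h^2\le5sh.$$
If $L>2s$, then $F\le L\le2(L-s)^2/s$. Hence $\mathbb E[F\mathbf 1_{L>2s}]\le10h$, and so
$$\mathbb E[F\mathbf 1_{L\le2s}]\ge s-11h.$$

Give the vertices of the component of $x$ the weights
$$w=(L+1)^{-2}\exp\big(-\beta L+\alpha F\mathbf 1_{L\le2s}\big).$$
The sphere $S_j(x)$ has total weight at most $2K(2s+1)^2(j+1)^{-2}$. This follows from (3) when $j\le2s$, and it is immediate when $j>2s$. Thus $\sum_zw(z)\le4K(2s+1)^2$.

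Jensen's inequality gives $H(Z)\le\ln\sum_zw(z)-\mathbb E\ln w(Z)$. Using $\mathbb EL\le s+h\le2s$, we obtain
$$H(Z)\le\ln(4K)+4\ln(2s+1)+\beta(s+h)-\alpha(s-11h).$$
Comparing this with (6) proves (5). $\square$

**Theorem 2.6.** *Conditions (a)–(d) of Section 1.2 are equivalent.*

*Proof.* Assume (a). Then $N(\beta)=\sum_{j\ge0}v(j)e^{-\beta j}$ is finite for every $\beta>0$. So
$$\phi(u)=\inf_{\beta>0}\big(\beta u+\ln N(\beta)\big)$$
is nonnegative, concave, and sublinear. Jensen's inequality with the weights $e^{-\beta d(\cdot,Z)}$ gives $H(X\mid Z)\le\phi(\mathbb E\,d(X,Z))$, and likewise for $Y$. In the setting of (b), with $\ell=\mathbb E\,d(X,Y)$, it follows that
$$H(Z)\ge H(X)-\phi(t\ell+1),\qquad H(Z)\ge H(Y)-\phi((1-t)\ell+1).$$
Average these inequalities with weights $1-t$ and $t$. The error is at most $\phi(\tau\ell+1)+\tau\phi(\ell+1)$, which is at most $2\phi(\tau\ell+1)$ by concavity. This proves (b).

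Assume (b), and replace $\epsilon$ by $\epsilon+1$. For (c), join an optimal pair $(X,Y)$ by a geodesic and let $\nu$ be the law of $Z$. The distance bounds follow from Minkowski's inequality. For (d), take $X$ and $Y$ uniform on $A$ and $T$, and note that $Z\in m_t^1(A,T)$.

Finally, assume (c) or (d), and suppose that $\gamma>0$. Take $\alpha=0.9\gamma$ and $\beta=1.1\gamma$, and choose $K$ with $v(j)\le Ke^{\beta j}$ for all $j$. In Lemma 2.5 we have $t<1/2$, so $\tau R=s$. The lemma therefore applies with $h=\epsilon(s)$ for all large $s$. It gives $0.7\gamma s\le o(s)$, which is a contradiction. $\square$

### 2.4 Finite graphs

The arguments above are effective. Let $\log^*$ denote the iterated logarithm.

**Proposition 2.7.** *Let $h\ge1$. If $G$ is curved at scale $h$, or satisfies (1) with $\delta\equiv h$, then for all $r\ge1$,*
$$\ln v(r)\le C_D\,r\,2^{\log^*h-\log^*r}.$$

*Proof.* All constants depend only on $D$. Put $\gamma_u=\sup_{j\ge u}j^{-1}\ln v(j)$. Fix an integer $u\ge h$, and set $s=u^2$ and $u'=(D+1)^{4s}$.

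For $r\ge u'$, define $\alpha$ by equality in (2) with $\ell=2s$. Since $v(2s)\le\sqrt r$, we have
$$r^{-1}\ln v(r)-O(1/u)\le\alpha\le\ln(D+1).$$
We claim that $2\alpha\le\gamma_u+O(1/u)$. This is trivial if $\alpha\le0$. Otherwise it follows from (4) with $E(s)=2h$, or from (5) with $\beta=\gamma_u$ and $K=(D+1)^u$. Hence $\gamma_{u'}\le\gamma_u/2+O(1/u)$.

Starting from $u_0=\lceil h\rceil$ and setting $u_{i+1}=u_i'$, we get $\gamma_{u_i}=O(2^{-i})$. Since $\log^*u_i\le i+\log^*h+O(1)$, the bound follows for $r\ge u_0$. It is trivial for smaller $r$. $\square$

**Corollary 2.8.** *For a sequence $G_i$ as in Section 1.3, $c^2(G_i)\to\infty$ and the spectral gaps tend to $0$.*

*Proof.* The disjoint union has subexponential growth, by Theorem 2.3 or Theorem 2.6. Fix an integer $w\ge1$, and choose $k$ with $v(kw)<2^k$. We apply the standard ball-carving procedure to a member with $n\ge10\cdot2^k$ vertices.

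Let $U$ be the set of remaining vertices, and pick $x\in U$. Some $0\le j<k$ satisfies
$$|B_{(j+1)w}(x)\cap U|\le2|B_{jw}(x)\cap U|.$$
Declare $B_{jw}(x)\cap U$ a cluster, remove $B_{(j+1)w}(x)$ from $U$, and repeat.

The clusters have size less than $2^k$, are more than $w$ apart, and cover at least $n/2$ vertices. They can therefore be grouped into two sets, each of size at least $n/5$. The distance to one of these sets is $1$-Lipschitz and has variance at least $w^2/25$. As $w$ was arbitrary, $c^2(G_i)\to\infty$.

By the variational principle, the Laplacian spectral gap of $G_i$ is at most $D/(2c^2(G_i))$. $\square$

## 3 Curved Expanders

### 3.1 Reordering a walk

In this subsection $G$ is finite and connected. An abelian group $\Gamma$ acts on $G$ by automorphisms, freely on the vertices, with $p$ orbits. Fix a vertex $o$, and a set $P\subseteq B_\Delta(o)$ containing one vertex from each orbit. For a walk $z_0,\ldots,z_R$, write $z_i=\xi_i\cdot y_i$ with $\xi_i\in\Gamma$ and $y_i\in P$.

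The next lemma is an entropy version of the exchange of steps in [OV]. Yancey [Y] used maximum entropy to make the endpoints independent given a midpoint. The random walks that arise are discrete Schrödinger bridges, which Léonard [L] and Samson [Sam] used to study transportation and curvature on graphs.

**Lemma 3.1.** *Suppose that $d(X,Y)=R$ almost surely. There is a random walk $z_0,\ldots,z_R$ in $G$, with $z_0$ distributed as $X$ and $z_R$ as $Y$, such that for $0\le i\le j\le k\le R$,*
$$H(\xi_i-\xi_j+\xi_k)\ge H(\xi_i)-H(\xi_j)+H(\xi_k)-6\ln p.\tag{7}$$

*Proof.* First consider a law on walks of length $R$ that gives each walk probability $f(z_0)g(z_R)$, for some functions $f,g$. Condition on $\Theta=(y_i,y_j,y_k)$. The number of walks of a given length between two vertices is invariant under $\Gamma$. So $(a,m,b)=(\xi_i,\xi_j,\xi_k)$ has a conditional law of the form
$$f_1(a)\,k_1(m-a)\,k_2(b-m)\,g_1(b).$$
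With $m'=a-m+b$, the same expression equals
$$f_1(a)\,k_2(m'-a)\,k_1(b-m')\,g_1(b).$$
Thus $a$ and $b$ are independent given $m$, and they are also independent given $m'$. Under this conditional law,
$$H(a\mid m)=H(a\mid m,b)=H(m'\mid m,b)\le H(m'\mid b),$$
$$H(b\mid m')=H(b\mid m',a)=H(m\mid m',a)\le H(m\mid a).$$
We also have the identities
$$H(m)-H(a)=H(m\mid a)-H(a\mid m),$$
$$H(m')-H(b)=H(m'\mid b)-H(b\mid m').$$
Adding them gives $H(m)+H(m')\ge H(a)+H(b)$ for each value of $\Theta$. Removing the conditioning costs at most $2H(\Theta)\le6\ln p$. This proves (7) for such laws.

It remains to obtain the laws $\mu,\mu'$ of $X,Y$ as marginals. Among all laws $Q$ on walks of length $R$, with endpoint marginals $Q_0,Q_R$, maximize
$$H(Q)-N\big(\|Q_0-\mu\|_2^2+\|Q_R-\mu'\|_2^2\big).$$
The maximizer has full support, since $-q\ln q$ has infinite slope at $0$. The Lagrange equations then show that it has the form $f(z_0)g(z_R)$.

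Some law has zero penalty, and $H(Q)$ is bounded. So the marginals of the maximizer tend to $\mu,\mu'$ as $N\to\infty$. Any limit point satisfies (7) by continuity. $\square$

**Lemma 3.2.** *For the walk of Lemma 3.1, with $R\ge1$, and each integer $0\le s\le R$, there is a random vertex $Z$ such that $d(z_0,Z)\le s+5\Delta$, $d(Z,z_R)\le R-s+5\Delta$, and*
$$H(Z)\ge\Big(1-\frac sR\Big)H(X)+\frac sRH(Y)-7\ln p.$$

*Proof.* Put $H_i=H(\xi_i)$, so that $H_0\ge H(X)-\ln p$ and $H_R\ge H(Y)-\ln p$. If $s=0$, take $Z=\xi_0\cdot o$.

Otherwise, we move a cyclic block of $s$ steps to the front of the walk. For $0\le i<R$, define
$$\zeta_i=\begin{cases}\xi_0-\xi_i+\xi_{i+s}&\text{if }i+s\le R,\\ \xi_{i+s-R}-\xi_i+\xi_R&\text{if }i+s>R.\end{cases}$$
Summing (7) over these $R$ choices gives
$$\begin{aligned}\sum_{i=0}^{R-1}\big(H(\zeta_i)+6\ln p\big)&\ge(R-s+1)H_0+(s-1)H_R+\sum_{j=1}^RH_j-\sum_{j=0}^{R-1}H_j\\&=(R-s)H_0+sH_R.\end{aligned}$$
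Choose $i$ with $H(\zeta_i)$ largest, and let $Z=\zeta_i\cdot o$. Since the action is free, $H(Z)=H(\zeta_i)$, and the entropy bound follows.

The function $\|\xi\|=d(o,\xi\cdot o)$ is subadditive. Since $d(z_j,\xi_j\cdot o)\le\Delta$, we have $\|\xi_k-\xi_j\|\le|k-j|+2\Delta$. The element $\zeta_i-\xi_0$ is a sum of at most two such differences, over intervals of total length $s$. The same is true of $\xi_R-\zeta_i$, with total length $R-s$. Their norms are therefore at most $s+4\Delta$ and $R-s+4\Delta$, which gives the distance bounds. $\square$

**Theorem 3.3.** *The graph $G$ is curved at scale $5\Delta+1+7\ln p+\ln(\operatorname{diam}(G)+1)$.*

*Proof.* Let $(X,Y)$ be an optimal coupling of $\mu_0,\mu_1$, and let $R=d(X,Y)$, so that $\mathbb ER^2=W^2$. Conditionally on $R$, take the walk of Lemma 3.1. Independently of this walk, choose $s\in\{\lfloor tR\rfloor,\lceil tR\rceil\}$ with conditional mean $tR$. Let $Z$ be given by Lemma 3.2, or let $Z=z_0$ if $R=0$.

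Then $z_0$ and $z_R$ have laws $\mu_0$ and $\mu_1$, and
$$d(z_0,Z)\le tR+5\Delta+1,\qquad d(Z,z_R)\le(1-t)R+5\Delta+1.$$
Minkowski's inequality gives the two distance bounds in Definition 1.1. Finally,
$$H(Z)\ge H(Z\mid R,s)\ge(1-t)H(X\mid R)+tH(Y\mid R)-7\ln p.$$
Removing the conditioning on the right costs at most $H(R)\le\ln(\operatorname{diam}(G)+1)$. $\square$

### 3.2 The optimal scale

A *$\Gamma$-lift* of a graph replaces each vertex by a copy of $\Gamma$, and each edge by the matching given by some translation. If $\Gamma$ is abelian, then it acts freely on the lift by automorphisms, and the copies are its orbits. We use the following result of Jeronimo, Mittal, O'Donnell, Paredes, and Tulsiani.

**Theorem 3.4** ([JMOPT], Theorem 1.1). *For $D\ge3$ and $\eta\in(0,1)$, there is a $\kappa>0$ such that the following holds for all large $m$. For every abelian group $\Gamma$ with $|\Gamma|\le\exp(m^\kappa)$, some $D$-regular $\Gamma$-lift $G$ of a graph on $\Theta(m)$ vertices satisfies $\lambda(G)\le2\sqrt{D-1}+\eta$.*

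**Theorem 3.5.** *Statements (i) and (ii) of Section 1.3 hold.*

*Proof.* The assumption $D\ge14$ serves only to ensure that $2\sqrt{D-1}<D^{3/4}$.

(i) Let $r=\lfloor2\ln n/\ln D\rfloor$. The law of the simple random walk after $r$ steps has squared $\ell_2$ norm at most
$$1/n+(\lambda(G)/D)^{2r}\le2D^{-r/2}.$$
By the Cauchy-Schwarz inequality, $v(r)\ge D^{r/2}/2$.

Fix $\alpha$ with $\ln(D-1)<2\alpha<\ln D$. Then $v(r)e^{-\alpha r}$ is at least a fixed positive power of $n$ for large $n$. Let
$$s=\left\lfloor\frac{\ln\ln n}{4\ln(D+1)}\right\rfloor.$$
Since $v(2s)\le\sqrt{\ln n}$, we have $2(r+1)3^{v(2s)}=n^{o(1)}$. So $(\alpha,2s)$ is admissible for large $n$.

Suppose that $G$ is curved at scale $h\le s$. Apply Lemma 2.5 with $\beta=\ln(D-1)$ and $K=2$. Because $2\alpha-\beta$ is a positive constant, (5) gives $h\ge c's$ for large $n$, where $c'>0$ depends only on $D$. This proves (i).

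(ii) Apply Theorem 3.4 to the cyclic group of order $\lfloor\exp(m^\kappa)\rfloor$. The lift has $p=\Theta(m)$ orbits, and its order $n$ satisfies $\ln\ln n=\Theta(\ln m)$. The spectral bound gives $\operatorname{diam}(G)=O(\ln n)$.

The spectrum of the base graph is contained in that of $G$, so the base has diameter $O(\ln m)$. By lifting paths, we may take $\Delta=O(\ln m)$. Every term in Theorem 3.3 is now $O(\ln\ln n)$. $\square$

### 3.3 Other graphs

Our results leave three questions unresolved.

**Open Question 3.6.**

1. Does nonnegative Brunn-Minkowski curvature, with no error term, imply polynomial growth in bounded degree? Proposition 2.7 is much weaker than this.
2. Does the lower bound in Theorem 3.5 hold for every family of bounded-degree expanders? Without the assumption $\lambda(G)\le D^{3/4}$, Proposition 2.7 gives only a fixed iterate of the logarithm.
3. Does Theorem 2.3 remain true if $\widehat m$ is replaced by $m_{1/2}^h$ for a constant $h$? Theorem 2.6 allows approximate intermediate points, but its proof uses small values of $t$.
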